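\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fo}{\mathfrak{o}}
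\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sgen}{\sigma^{\mathrm{gen}}}
\newcommand{\scr}{\sigma^{\mathrm{cr}}}

\title{Inertial types modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mod~$p$ reduction of every Schneider--Zink type for~$\GL(n)$ over a $p$-adic field, however wildly ramified. The answer is a formula of Deligne--Lusztig type involving only determinants and Swan conductors of the Langlands parameter, and it yields potentially crystalline lifts of prescribed wild type. We also prove that the transfer of types between inner forms commutes with reduction mod~$p$. This establishes a conjecture of Yao and reduces the Breuil--M\'ezard conjecture for~$\GL_m(D)$ to the split case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
Let~$F$ be a finite extension of~$\bQ_p$, with ring of integers~$\mO$ and residue field~$k$ of order~$q$, and put $K = \GL_n(\mO)$.
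The work of Bushnell--Kutzko~\cite{BKbook, BKsemisimple} and Schneider--Zink~\cite{SZ} attaches to an $n$-dimensional inertial type~$\tau$ finitely many irreducible representations~$\sigma_\mu(\tau)$ of~$K$. They detect the representations of~$\GL_n(F)$ whose Langlands parameter restricts to~$\tau$.
According to the Breuil--M\'ezard conjecture~\cite{EGBM}, their reductions mod~$p$ govern the special fibres of potentially semistable deformation rings.
When~$\tau$ is tame, these reductions are computed by Deligne--Lusztig theory.
When~$\tau$ is wild, $\sigma_\mu(\tau)$ is induced from the tensor product of a $\beta$-extension and a representation of level zero, and neither factor is constructed from~$\tau$.
This paper shows that the reduction can nonetheless be written down directly from~$\tau$, for all~$n$, $p$ and~$\tau$.

Our starting point is the comparison of level zero parts in~\cite[Types Theorem]{BHeffective}, which Dotto~\cite{Dbeta} extended from supercuspidal to simple representations. For a canonical choice of $\beta$-extension, it matches the level zero factor with a character of a finite field extracted from~$\tau$.
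We will see that, modulo~$p$, everything else is measured by the Swan conductors $\Sw(\rho, \rho') = \Sw(\rho \otimes \rho'^\vee)$ of pairs of irreducible constituents of~$\tau$.

The role of a maximal torus with a character is played by a \emph{toral datum}. This is a decomposition $\tau = \bigoplus_{x \in X} \rho_x$ into irreducible representations of inertia, together with a permutation~$\varphi$ of~$X$ lifting the action of Frobenius on the~$\rho_x$.
It defines a virtual representation~$R(X)$ of~$K$, and the~$R(X)$ are related to the~$\sigma_\mu(\tau)$ by the character table of a product of symmetric groups (Definition~\ref{defR}).
It also defines a finite torus
\[
T_X = \{ t : X \to \overline{k}^\times \mid t_{\varphi x} = t_x^q \},
\]
with a character~$\theta_X$ obtained from the determinants of the~$\rho_x$ by class field theory.
If the orbit of~$x$ has even length~$2h$, we write $x^* = \varphi^h x$.
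For~$t \in T_X$ put
\begin{equation}\label{defbe}
b_X(t) = \frac{1}{2} \Big( |X| - n + \sum_{\substack{(x, x') \in X^2 \\ t_x = t_{x'}}} \Sw(\rho_x, \rho_{x'}) \Big), \qquad
\epsilon_X(t) = \prod_{\substack{x \in X/\varphi \\ t_x \ne t_{x^*}}} (-1)^{\Sw(\rho_x, \rho_{x^*}) + \dim \rho_x},
\end{equation}
where the product only involves orbits of even length.

\begin{thm}\label{introformula}
(Theorem~\ref{formula}.)
Let~$s \in K$ have finite order prime to~$p$, and let~$Z(s)$ be the centralizer of its image in~$\GL_n(k)$. Then
\[
\tr(s \mid R(X)) = \frac{|Z(s)|_{p'}}{|T_X|} \sum_{t \in T_X,\, t \sim s} \epsilon_X(t)\, \theta_X(t)\, q^{b_X(t)},
\]
where $t \sim s$ means that the image of~$s$ has eigenvalues~$t_x$, each counted $\dim \rho_x$ times.
\end{thm}

This determines the Brauer character of every~$\sigma_\mu(\tau)$.
For tame~$\tau$ we have $b_X = 0$, and we recover the formula of Deligne--Lusztig~\cite{DL} on semisimple elements.
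At the other extreme, suppose that~$\tau$ is irreducible. Then the type reduces to $q^{(\Sw(\tau, \tau) + 1 - n)/2}$ copies of the representation induced from~$\det \tau$ on the product of the centre and a maximal unipotent subgroup of~$\GL_n(k)$.
The formula is precise enough to have the following consequence, in which the bound is independent of~$p$, $F$ and the weights.

\begin{thm}
(Theorem~\ref{lifts}.)
Assume that $p \nmid 2n$, and that either~$\tau$ is irreducible or $\Sw(\tau \otimes \tau^\vee) \geq n^4$.
Fix regular Hodge--Tate weights.
A continuous representation $\overline{r} : \mathrm{Gal}(\overline{F}/F) \to \GL_n(\overline{\bF}_p)$ has a potentially crystalline lift with these weights and inertial type~$\tau$ if and only if $\det \overline{r}$ has one with the corresponding weights and inertial type~$\det \tau$.
\end{thm}

In Section~\ref{innerforms} we turn to inner forms.
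Let~$D$ be a central division algebra over~$F$ of dimension~$d^2$, with $md = n$, and let~$k_d$ be its residue field.
By taking multiplicities, the Jacquet--Langlands correspondence transfers a smooth representation~$\sigma$ of~$\GL_m(\mO_D)$ to a virtual representation~$\sigma^*$ of~$K$.

\begin{thm}\label{introinner}
(Theorem~\ref{GLmD} and Corollary~\ref{BM}.)
The reduction of~$\sigma^*$ is $(-1)^{n-m}$ times the Lusztig induction, from~$\GL_m(k_d)$ to~$\GL_n(k)$, of the reduction of~$\sigma$.
Consequently, the Breuil--M\'ezard conjecture for~$\GL_n(F)$ implies its analogue for every~$\GL_m(D)$.
\end{thm}

We deduce this from a statement about all inner forms of an unramified group with simply connected derived subgroup, Theorem~\ref{transfer}.
We do not prove any new case of the Breuil--M\'ezard conjecture for~$\GL_n(F)$ itself.

Let us say how these results compare with earlier work.
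The reductions of types for~$\GL_2$ were computed by Breuil--Diamond~\cite{BD}.
Theorem~\ref{introinner} is due to Gee--Geraghty~\cite{GG} for the unit groups of quaternion algebras, and to Dotto~\cite{DBM} for~$m = 1$. The latter paper computes the Brauer characters of discrete series types in terms of simple characters and $\beta$-extensions.
Its introduction records Yao's conjecture that a compatible transfer mod~$p$ exists for general~$m$, and proposes Lusztig induction as the candidate.

Our arguments make no computation with simple characters.
We view the trace of~$s$ as an orbital integral and evaluate it by automorphic induction~\cite{HH}.
This requires the endoscopic transfer of every type (Proposition~\ref{twistedtrace}), whose depth zero antecedents are in~\cite{Wtwisted, KV}.
The delicate point is a sign, which we read off from the support of Whittaker functions. There we adapt the use of intertwining operators on covers in~\cite{BHK}.
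The passage from Serre weights to lifts is the patching argument of~\cite{GK, EGBM}.

\subsection{Notation and conventions.}
We write $G = \GL_n(F)$ and fix a uniformizer~$\varpi$.
The unramified extension of degree~$d$ is~$F_d$, and the unit group of its residue field~$k_d$ is identified with the Teichm\"uller roots of unity.
The Weil and inertia groups are~$W_F$ and~$I_F$, and~$\rec$ is the local Langlands correspondence.
An \emph{inertial type} is the restriction to~$I_F$ of a finite-dimensional smooth representation of~$W_F$.
An unramified character of~$F^\times$ is identified with its value at~$\varpi$, and is viewed as a character of~$G$ through the determinant.
The additive character~$\psi$ is trivial on~$\mO$ but not on~$\varpi^{-1}\mO$. Whittaker functions are taken with respect to~$\psi$ and the upper unipotent subgroup~$U$.
Normalized parabolic induction is denoted by~$\times$.

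Representations are smooth and complex unless stated otherwise, and we fix an isomorphism $\bC \cong \overline{\bQ}_p$.
Let~$\sigma$ be a finite-dimensional virtual representation of a compact open subgroup~$P$. We write~$\Theta_\sigma$ for its character and put $f_\sigma(g) = \vol(P)^{-1}\Theta_\sigma(g^{-1})$, extended by zero. Thus $\tr \pi(f_\sigma)$ is the multiplicity~$m(\sigma, \pi)$ of~$\sigma$ in~$\pi$.
We normalize $\vol(K) = 1$.
The semisimplified reduction of~$\sigma$ mod~$p$ is denoted~$\overline{\sigma}$.
It is determined by the values of~$\Theta_\sigma$ on \emph{$p$-regular} elements, meaning those of finite order prime to~$p$.

\section{Types for $\GL_n(F)$.}\label{types}
In this section we recall the Schneider--Zink types and compute two of their invariants: the dimension, and the support of their Whittaker functions.

\subsection{Schneider--Zink types.}
Let~$\mathcal{I}$ be the set of isomorphism classes of irreducible representations of~$I_F$.
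An arithmetic Frobenius~$\Phi$ defines a permutation $\varphi \rho = \rho \circ \mathrm{ad}(\Phi)^{-1}$ of~$\mathcal{I}$, with finite orbits.
For each orbit~$\fo$ fix a unitary supercuspidal representation~$\pi_\fo$ with $\rec(\pi_\fo)|_{I_F} = \bigoplus_{\rho \in \fo} \rho$.
The length~$r_\fo$ of~$\fo$ is the number of unramified characters fixing~$\pi_\fo$.
With $Y = q^{-z}$, we have
\begin{equation}\label{localfactors}
L(z, \pi_\fo \times \pi_\fo^\vee) = (1 - Y^{r_\fo})^{-1}, \qquad \varepsilon(z, \pi_\fo \times \pi_\fo^\vee, \psi) = \pm (q^{1/2}Y)^{a_\fo},
\end{equation}
where the conductor~$a_\fo$ is given by
\begin{equation}\label{conductor}
a_\fo + r_\fo = \sum_{\rho, \rho' \in \fo} \big( \Sw(\rho, \rho') + \dim \rho \dim \rho' \big).
\end{equation}
In particular~$r_\fo$ divides~$a_\fo$.

By a \emph{standard representation} we mean a product $\delta_1 \times \cdots \times \delta_l$ of essentially square-integrable representations, in any order.
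Every irreducible generic representation is standard.
The restriction to~$K$ of a standard representation only depends on its \emph{shape}, which is the multiset of the~$\delta_j$ up to unramified twist.
For virtual representations of~$K$, write $\sigma \approx \sigma'$ if they have the same multiplicity in every standard representation.
We use the same notation for products of general linear groups.

\begin{lemma}\label{independence}
If $\sigma \approx \sigma'$ then $\overline{\sigma} = \overline{\sigma}'$.
\end{lemma}
\begin{proof}
The function $f_\sigma - f_{\sigma'}$ has trace zero on all tempered representations, so it is killed by all invariant distributions~\cite[Theorem~0]{Kazhdan}.
If~$s \in K$ is $p$-regular then~$\mO[s]$ is a product of unramified rings of integers. Hence the elements of~$K$ conjugate to~$s$ under~$G$ are conjugate to~$s$ under~$K$.
So the orbital integral of~$f_\sigma$ at~$s$ is $f_\sigma(s)$ times a nonzero constant independent of~$\sigma$.
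\end{proof}

This confirms the expectation in~\cite[Section~3.2]{GHS} that the reduction of a type does not depend on any choices.

Let~$\tau$ be an $n$-dimensional inertial type, containing each~$\rho \in \fo$ with multiplicity~$m_\fo$.
Put $u_\fo = q^{r_\fo}$ and $W_\tau = \prod_\fo S_{m_\fo}$.
The corresponding Bernstein component is that of a representation $\pi_L = \pi_1 \otimes \cdots \otimes \pi_l$ of the Levi factor of a standard parabolic subgroup $P = LN$, in which each~$\pi_\fo$ is repeated~$m_\fo$ times consecutively.
We write~$r_i, a_i$ for the invariants of~$\pi_i$, and we put $I(\chi) = \pi_1\chi_1 \times \cdots \times \pi_l\chi_l$ for $\chi \in (\bC^\times)^l$.

We will use the following results of~\cite{BKbook, BKstructure, BKsemisimple, SZ}.
A product of maximal simple types for~$\pi_L$ has a cover~$(J, \xi)$ with $J \subset K$.
The functor $\Hom_J(\xi, -)$ identifies the Bernstein component with the modules over $\mH = \bigotimes_\fo \mH(m_\fo, u_\fo)$, compatibly with parabolic induction and Jacquet functors.
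Here~$\mH(m, u)$ is the affine Hecke algebra of~$\GL_m$. Its Bernstein presentation has generators~$T_i$, with $(T_i + 1)(T_i - u) = 0$, and commuting generators~$Z_i^{\pm 1}$. Furthermore:
\begin{itemize}
\item the~$T_i$ generate the subalgebra $\mH_K = \mathrm{End}_K(\Ind_J^K \xi)$ of functions supported in~$K$;
\item the~$Z_i^{\pm 1}$ generate the Hecke algebra of the type of~$L$, which we embed by means of the parabolic subgroup opposite to~$P$, and $\val \circ \det = \pm r_i$ on the support of~$Z_i$, with a sign independent of~$i$;
\item unramified twists of the generalized Steinberg representation $\St(\pi_\fo, m)$ correspond to the characters of $\mH(m, u_\fo)$ with $T_i = -1$.
\end{itemize}

Deforming the parameters to~$1$ and sending~$T_i$ to $-(i, i+1)$, we label the simple $\mH_K$-modules by the irreducible characters~$\mu$ of~$W_\tau$.
The corresponding irreducible constituents~$\sigma_\mu(\tau)$ of~$\Ind_J^K \xi$ are the Schneider--Zink types. They occur in no other Bernstein component.
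A standard representation~$\pi$ in this component determines a Young subgroup $W_\pi \subset W_\tau$, with a factor~$S_m$ for each factor~$\St(\pi_\fo, m)$ of~$\pi$, and
\begin{equation}\label{Kostka}
m(\sigma_\mu(\tau), \pi) = \langle \mu, \Ind_{W_\pi}^{W_\tau} 1 \rangle.
\end{equation}
See also~\cite[Section~6]{Shotton}.
We write~$\sgen(\tau)$ and~$\scr(\tau)$ for the types labelled by the trivial and the sign character.
The first occurs once in every standard representation of the component. The second occurs once in the~$I(\chi)$, and in no standard representation of another shape.

\subsection{Dimensions.}
Let~$D_\mu$ be the degree of the unipotent representation of $C_\tau = \prod_\fo \GL_{m_\fo}(k_{r_\fo})$ attached to the $\mH_K$-module labelled by~$\mu$. Put
\[
b(\tau) = \tfrac{1}{2}\Big( \sum\nolimits_\fo m_\fo r_\fo - n + \Sw(\tau \otimes \tau^\vee) \Big).
\]

\begin{pp}\label{dimension}
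We have $\dim \sigma_\mu(\tau) = q^{b(\tau)} D_\mu\, |\GL_n(k)|_{p'} / |C_\tau|_{p'}$.
\end{pp}
\begin{proof}
An element of~$\mH_K$ supported off~$J$ has trace zero on~$\Ind_J^K \xi$.
So the dimensions of the constituents are proportional to the generic degrees~$D_\mu$. It therefore suffices to treat~$\scr(\tau)$, for which $D_\mu = 1$.

By the Plancherel formula applied to~$f_{\scr(\tau)}$, its dimension is the Plancherel measure of the set of~$I(\chi)$ with~$\chi$ unitary.
By~\cite{WPlancherel} and~\cite{Shahidi}, this measure is
\[
c_L \prod_i \frac{\deg \pi_i}{r_i} \cdot \frac{1}{|W_\tau|} \int \prod_{i < j} \big| \gamma(0, \pi_i\chi_i \times (\pi_j\chi_j)^\vee, \psi) \big|^2 d\chi,
\]
where~$d\chi$ has mass one and~$c_L$ depends only on~$L$.
Let~$\tau_i$ be the inertial type of~$\pi_i$, and let~$n_i$ be its dimension.
By~\cite[Theorem~3.1]{HII}, the formal degree $\deg \pi_i$ is $r_i q^{a_i/2}/(1 - q^{-r_i})$ times a constant depending only on~$n_i$.
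By~\eqref{conductor}, it follows that $\deg \pi_i / r_i$ is $q^{(\Sw(\tau_i, \tau_i) + r_i)/2}/(q^{r_i} - 1)$ up to such a constant.

If $\pi_i \ne \pi_j$, the corresponding factor of the integrand is $q^{\Sw(\tau_i, \tau_j) + n_in_j}$.
If $\pi_i = \pi_j = \pi_\fo$, it is this number times $u_\fo^{-1}|1 - z_i/z_j|^2/|1 - u_\fo^{-1}z_i/z_j|^2$, where $z_i = \chi_i^{r_\fo}$.
Macdonald's constant term identity~\cite[VI.9]{Macdonald} gives
\[
\frac{1}{m!} \int \prod_{i < j \leq m} \frac{u^{-1}|1 - z_i/z_j|^2}{|1 - u^{-1}z_i/z_j|^2}\, dz = \prod_{j=1}^m \frac{u - 1}{u^j - 1}.
\]
Altogether $\dim \scr(\tau) = c'_L\, q^{b(\tau)}/|C_\tau|_{p'}$, with~$c'_L$ depending only on~$L$.
To evaluate~$c'_L$, choose a tame type with the same~$L$. Then $b(\tau) = 0$, and~$\scr(\tau)$ is a semisimple character of~$\GL_n(k)$, of degree $|\GL_n(k)|_{p'}/|C_\tau|_{p'}$.
\end{proof}

\subsection{Whittaker functions.}
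We begin with the supercuspidal case. The integrals in the proof are close to those of~\cite{KM}.

\begin{lemma}\label{cuspidalsupport}
Let $\pi = \pi_\fo$ be a representation of~$G$, with invariants $r = r_\fo$ and $a = a_\fo$.
Let~$\sigma$ be an irreducible representation of~$K$ that occurs once in~$\pi$ and in no other Bernstein component.
Then~$a$ is even, and $\val \circ \det \equiv -a/2 \bmod r$ on the support of the $\sigma$-isotypic Whittaker functions of~$\pi$.
\end{lemma}
\begin{proof}
Let~$\omega$ be the central character of~$\pi$. Let~$\mathcal{W}$ be the space of $K$-maps from~$\sigma$ to Whittaker functions with central character~$\omega$, and let $W \in \mathcal{W}$ be a nonzero map with values in the Whittaker model of~$\pi$.
The compact induction of~$\sigma\omega$ from~$F^\times K$ is the direct sum of the~$n/r$ distinct twists~$\pi\zeta$ with $\zeta^n = 1$.
So~$\mathcal{W}$ has dimension~$n/r$ and is spanned by the~$\zeta W$.

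If $\zeta^r = 1$ then~$\zeta W$ is proportional to~$W$. Hence $\val \circ \det$ is congruent to a constant~$v_0$ modulo~$r$ on the support of~$W$.
The restrictions of~$W$ to the sets $\{\val \circ \det \equiv v \bmod n\}$, for the $n/r$ classes $v \equiv v_0 \bmod r$, therefore form a basis of~$\mathcal{W}$.
Since~$\mathcal{W}$ is stable under restriction to a double coset~$F^\times U g K$, each of them is supported on a single double coset.

Let~$|W|^2$ be the sum of the~$|W(e)|^2$ over an orthonormal basis of~$\sigma$.
Its integral over $U \backslash \{\val \circ \det = v\}$ is an $n$-periodic function of~$v$.
The Fourier coefficient of this function at~$\zeta$ vanishes unless $\zeta^r = 1$, by orthogonality of~$\pi$ and~$\pi\zeta$.
So the integral has the same value~$c > 0$ for all $v \equiv v_0 \bmod r$.
It follows that
\[
\int_{U \backslash G} |W|^2(g)\, 1_{\mO^n}((0, \ldots, 0, 1)g)\, |\det g|^z dg = c\, \frac{Y^{v_1} + \cdots + Y^{v_{n/r}}}{1 - Y^n},
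\]
where the~$v_j$ are congruent to~$v_0$ modulo~$r$ and distinct modulo~$n$.

This is a sum of Rankin--Selberg integrals for $\pi \times \pi^\vee$. By~\cite{JPSS} it equals $c\,Q(Y)L(z, \pi \times \pi^\vee)$ for a Laurent polynomial~$Q$.
The displayed formula shows that the lowest and highest coefficients of~$Q$ are~$1$, and that its exponents are congruent to~$v_0$ modulo~$r$.
The same reasoning applies to $g \mapsto W(w_0\,{}^tg^{-1})$, where~$w_0$ is the longest permutation. It gives the same~$c$, and another Laurent polynomial~$\widetilde{Q}$ with extreme coefficients~$1$.
As~$1_{\mO^n}$ is its own Fourier transform, the functional equation reads
\[
\widetilde{Q}(q^{-1}Y^{-1}) = \pm (q^{1/2}Y)^a Q(Y).
\]
Comparing extreme coefficients, we see that the lowest and highest exponents of~$\widetilde{Q}$ both equal~$-a/2$.
Hence~$a$ is even and $Q = Y^{-a/2}$.
\end{proof}

For a general inertial type, we define the integer
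\[
v(\tau) = -\tfrac{1}{2} \sum\nolimits_\fo \big( m_\fo^2(a_\fo + r_\fo) - m_\fo r_\fo \big).
\]

\begin{pp}\label{support}
Let~$\Pi$ be an irreducible generic representation of inertial type~$\tau$, and let~$\eta$ be an unramified character with $\Pi\eta \cong \Pi$.
Then $\eta \circ \det$ is constant, equal to~$\eta^{v(\tau)}$, on the support of the $\sgen(\tau)$-isotypic Whittaker functions of~$\Pi$.
\end{pp}
\begin{proof}
By restriction to~$K$, we realize all the~$I(\chi)$ on a single space~$I_K$. It contains $\sigma = \sgen(\tau)$ once, and we fix an embedding.
The Jacquet integral is a nonzero Whittaker functional on~$I(\chi)$ depending polynomially on~$\chi$~\cite{CS}. It gives a $K$-map~$W_\chi$ from~$\sigma$ to Whittaker functions.
The image of~$I(\chi)$ in the space of Whittaker functions contains the generic subquotient of~$I(\chi)$, which contains~$\sigma$.
Hence~$W_\chi$ is never zero, and it takes values in the Whittaker model of this subquotient.
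We study how it changes under three operations on~$\chi$.

\emph{Step 1.} It is clear from the Jacquet integral that $W_{\eta\chi} = (\eta \circ \det) W_\chi$.

\emph{Step 2.} Let~$\chi'$ be obtained by multiplying~$\chi_i$ by an $r_i$-th root of unity~$\zeta$. We claim that $W_{\chi'} = \zeta^{-a_i/2}W_\chi$.
By Frobenius reciprocity, exactly one constituent $\sigma_1 \otimes \cdots \otimes \sigma_l$ of the $(K \cap N)$-coinvariants of~$\sigma$ occurs in~$\pi_L$, and it occurs once.
If~$\sigma_i$ occurred outside the component of~$\pi_i$, then~$\sigma$ would occur outside that of~$\tau$. So Lemma~\ref{cuspidalsupport} applies to~$\sigma_i$.
The isomorphism $\pi_i\zeta \to \pi_i$ preserving the Whittaker functional therefore acts on~$\sigma_i$ by~$\zeta^{-a_i/2}$.
It induces an isomorphism $I(\chi') \to I(\chi)$ that matches the Jacquet integrals and acts on~$\sigma$ by the same scalar. This proves the claim.

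\emph{Step 3.} Assume that $\pi_i = \pi_{i+1}$. Let~$\chi'$ be obtained by exchanging~$\chi_i$ and~$\chi_{i+1}$, and put $y = \chi_i/\chi_{i+1}$. We claim that $W_\chi = y^{a_i + r_i} W_{\chi'}$.
Let $w \in K$ exchange the two blocks, let $N_i \subset N$ be the corresponding block subgroup, and consider the intertwining operator
\[
M(y) : I(\chi) \to I(\chi'), \qquad M(y)f(g) = \int_{N_i} f(w^{-1}ng)\, dn.
\]
On~$I_K$ it is a rational function of~$y$. It is regular at $y = 0$, because the Iwasawa decomposition of~$w^{-1}n$ only produces nonnegative powers of~$y$.
It acts on~$\sigma$ by a scalar~$c_\sigma(y)$, and we first show that $c_\sigma(0) \ne 0$.

Let $f \in \Hom_J(\xi, I_K)$ be a nonzero map with values in functions supported on~$PJ$.
These functions are supported in the open cell~$P\overline{N}$, whose contribution to the Jacquet module along~$\overline{N}$ is~$\pi_L\chi$.
So~$f$ is an eigenvector for the~$Z_j$ in every~$I(\chi)$, with the eigencharacter of~$\pi_L\chi$.
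For~$\chi$ in general position the module $\Hom_J(\xi, I(\chi))$ is simple. Hence~$f$ generates it over~$\mH_K$, and in particular~$f$ has a nonzero projection to~$\sigma$.

For such~$\chi$ the eigenspaces of the~$Z_j$ are lines, and the Bernstein relation gives
\[
M(y)f = c(y)\,(T_i + \beta(y))f, \qquad \beta(y) = \frac{u - 1}{y^{\pm r_i} - 1}, \qquad u = q^{r_i},
\]
for a rational function~$c$.
Here~$\beta(0)$ is~$0$ or~$1 - u$, and in both cases $T_i + \beta(0)$ is invertible.
On the other hand $\overline{N} \cap PJ = \overline{N} \cap J$. So the value of~$M(y)f$ at~$w$ is $\vol(J \cap w^{-1}N_iw)f(1)$, which is nonzero and independent of~$y$.
Thus~$c$ has neither a zero nor a pole at~$0$, and the same is true of $c_\sigma = c \cdot (\beta - 1)$.

By~\cite[Theorem~5.1]{Shahidi}, the local coefficient of~$M(y)$ is a constant multiple of $\gamma(z, \pi_i \times \pi_i^\vee, \psi)$, where $y = q^{-z}$.
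By~\eqref{localfactors}, this means that up to a nonzero constant
\[
W_\chi = y^{a_i}\, \frac{1 - y^{r_i}}{1 - u^{-1}y^{-r_i}}\, c_\sigma(y)\, W_{\chi'}.
\]
Since~$W_\chi$ and~$W_{\chi'}$ never vanish, their ratio is a monomial in~$y$.
It vanishes to order $a_i + r_i$ at $y = 0$, and it equals~$1$ at $y = 1$. This proves the claim.

To conclude, put $e_i = -a_i/2 - j(a_i + r_i)$, where~$j$ is the number of indices $i' < i$ with $\pi_{i'} = \pi_i$.
Then $\sum_i e_i = v(\tau)$.
By Steps~2 and~3, the map $\prod_i \chi_i^{-e_i} \cdot W_\chi$ only depends on the supercuspidal support of~$I(\chi)$.
If~$\Pi$ is a subquotient of~$I(\chi)$, then~$I(\chi)$ and~$I(\eta\chi)$ have the same supercuspidal support, and so $W_{\eta\chi} = \eta^{v(\tau)}W_\chi$.
Now apply Step~1.
\end{proof}

\section{Invariants of inertial types.}\label{toral}
We now define the objects in Theorem~\ref{introformula} and relate them to the invariants of Section~\ref{types}.

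A \emph{toral datum} over~$F$ is a finite set~$X$ with a permutation~$\varphi$ and a $\varphi$-equivariant map $X \to \mathcal{I}$, $x \mapsto \rho_x$.
Its inertial type is $\tau_X = \bigoplus_x \rho_x$.
If the orbit of~$x$ has length~$r$, then~$\rho_x$ extends to~$W_{F_r}$, uniquely up to unramified twist. So~$\det \rho_x$ defines a character~$\omega_x$ of $k_r^\times \subset F_r^\times$.
The Artin map is Galois equivariant, hence $\omega_{\varphi x}(t^q) = \omega_x(t)$, and
\[
\theta_X(t) = \prod_{x \in X/\varphi} \omega_x(t_x)
\]
is a well-defined character of~$T_X$.
The functions~$b_X$ and~$\epsilon_X$ are defined by~\eqref{defbe}.

\begin{rk}
If~$\tau_X$ is supercuspidal then~$X$ is a single orbit. Taking determinants in the induced representation of~\cite[Section~3.3]{Dbeta} shows that~$\theta_X$ is the level zero part of~$\tau_X$, up to a quadratic twist and a power of the $p$-th power map.
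\end{rk}

For each~$\fo$, the permutation~$\varphi^{r_\fo}$ acts on the fibre of~$X$ above an element of~$\fo$. This gives a conjugacy class~$w_X$ in~$W_{\tau_X}$.
The map $X \mapsto w_X$ is a bijection from isomorphism classes of toral data of type~$\tau$ to conjugacy classes in~$W_\tau$, and we write $w \mapsto X_w$ for its inverse.

\begin{defn}\label{defR}
We put $R(X) = \sum_\mu \mu(w_X)\sigma_\mu(\tau_X)$. Equivalently,
\begin{equation}\label{inversion}
\sigma_\mu(\tau) = \frac{1}{|W_\tau|} \sum_{w \in W_\tau} \mu(w) R(X_w).
\end{equation}
\end{defn}

\begin{lemma}\label{propertiesR}
Let~$X$ be a toral datum.
\begin{enumerate}
\item The multiplicity of~$R(X)$ in a standard representation $\delta_1 \times \cdots \times \delta_l$ is the number of decompositions $X = X_1 \sqcup \cdots \sqcup X_l$ into $\varphi$-stable subsets with $\tau_{X_j} \cong \rec(\delta_j)|_{I_F}$.
\item If $s \in k^\times$ is viewed both as a central element of~$K$ and as a constant element of~$T_X$, then
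\[
\Theta_{R(X)}(s) = \theta_X(s)\, q^{b_X(s)}\, |\GL_n(k)|_{p'}/|T_X|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{Kostka}, the multiplicity of~$R(X)$ in a standard representation~$\pi$ of type~$\tau = \tau_X$ is the number of fixed points of~$w_X$ on $W_\tau/W_\pi$. This is the first assertion.

For the second, $\sum_\mu \mu(w_X)D_\mu = |C_\tau|_{p'}/|T_X|$ is the degree of a Deligne--Lusztig character of~$C_\tau$, up to sign, and $b_X(s) = b(\tau)$. So the case $s = 1$ follows from Proposition~\ref{dimension}.
The central character of the~$\sigma_\mu(\tau)$ corresponds to~$\det \tau$.
An orbit of length~$r$ contributes to~$\tau$ the restriction of a representation induced from~$W_{F_r}$. Up to an unramified character, the determinant of this induced representation is given by the transfer, which corresponds to the inclusion $F^\times \subset F_r^\times$.
Hence~$s$ acts by~$\theta_X(s)$.
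\end{proof}

When all orbits in~$X$ have length divisible by~$d$, we write~$\epsilon_d(X)$ for the product of the signs $(-1)^{\Sw(\rho_x, \rho_{x^*}) + \dim \rho_x}$ over the orbits of even length~$2h$ with $d \nmid h$.
Thus $\epsilon_X(t) = \epsilon_d(X)$ if every~$t_x$ has degree~$d$ over~$k$.

\begin{lemma}\label{sign}
Assume that all orbits in~$X$ have length divisible by~$d$, and let~$\eta$ be a primitive $d$-th root of unity. Then $\eta^{v(\tau_X)} = \epsilon_d(X)$.
\end{lemma}
\begin{proof}
Put $B(x, x') = \Sw(\rho_x, \rho_{x'}) + \dim \rho_x \dim \rho_{x'}$, which is symmetric and $\varphi$-invariant. By~\eqref{conductor},
\[
-v(\tau_X) = \sum_{x} \frac{B(x, x) - 1}{2} + \sum_{\{x, x'\}} B(x, x').
\]
The second sum is over two-element subsets of~$X$ lying above a single orbit in~$\mathcal{I}$.
The integer $B(x, x) - 1$ is even, by Lemma~\ref{cuspidalsupport} applied over an unramified extension to whose Weil group~$\rho_x$ extends. So the first sum is divisible by~$d$.

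The $\varphi$-orbit of a subset $\{x, x'\}$ has length divisible by~$d$ unless some power of~$\varphi$ exchanges~$x$ and~$x'$.
In that case $x' = x^*$, and if the orbit of~$x$ has length~$2h$ then the orbit of $\{x, x^*\}$ has length~$h$.
Since~$h$ is congruent to~$0$ or~$d/2$ modulo~$d$, the lemma follows.
\end{proof}

\section{Reduction modulo $p$.}

\subsection{Automorphic induction.}
Let $n = md$, and let~$\eta$ be an unramified character of order~$d$.
Embed $H = \GL_m(F_d)$ in~$G$ so that $H \cap K = \GL_m(\mO_{F_d})$.
For an irreducible tempered representation~$\pi$ of~$H$, let~$\Pi$ be the representation of~$G$ whose parameter is induced from that of~$\pi$.
Let~$A$ be multiplication by $\eta \circ \det$ on the Whittaker model of~$\Pi$.

We use the character identity of Henniart--Herb~\cite{HH} in the following form.
For every $f \in C_c^\infty(G)$ there is $f^H \in C_c^\infty(H)$ whose orbital integrals at $G$-regular elements are
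\begin{equation}\label{matching}
O_\gamma(f^H) = \Delta(\gamma) \int_{G_\gamma \backslash G} f(g^{-1}\gamma g)\, \eta(\det g)\, dg,
\end{equation}
and we have
\begin{equation}\label{HH}
\tr(\Pi(f)A) = c \tr \pi(f^H).
\end{equation}
With this normalization of~$A$, the constant $c \ne 0$ is independent of~$\pi$, by~\cite{HL} or~\cite{HI}.
Since~$\eta$ is unramified, the nonzero transfer factor~$\Delta(\gamma)$ only depends on the valuations of~$\det \gamma$ and of the differences between eigenvalues of distinct Galois conjugates of $\gamma \in \GL_m(F_d)$.

Let~$X$ be a toral datum of dimension~$n$, and let~$\mathcal{Y}(X)$ be the set of maps $y : X \to \bZ/d$ with $y(\varphi x) = y(x) + 1$.
It is empty unless all orbits have length divisible by~$d$.
For $y \in \mathcal{Y}(X)$, the set $X_y = y^{-1}(0)$ with the permutation~$\varphi^d$ is a toral datum over~$F_d$, of dimension~$m$.
We put
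\[
R_H(X) = \epsilon_d(X) \sum_{y \in \mathcal{Y}(X)} R(X_y),
\]
which is understood to be zero if~$\mathcal{Y}(X)$ is empty.

\begin{pp}\label{twistedtrace}
For every irreducible tempered~$\pi$ we have $\tr(\Pi(f_{R(X)})A) = m(R_H(X), \pi)$.
\end{pp}
\begin{proof}
Both sides vanish unless~$\Pi$ has inertial type $\tau = \tau_X$, so we assume that it does.
Write $\pi = \delta_1 \times \cdots \times \delta_l$ with~$\delta_j$ square-integrable.
The inertial type of~$\delta_j$ is~$k_j$ times a $\varphi^d$-orbit~$\fo'_j$, contained in a $\varphi$-orbit~$\fo_j$.
Put $e_j = d/\gcd(d, r_{\fo_j})$. Then~$\Pi$ is the product of the representations
\[
\St(\pi_{\fo_j}, k_j)\chi_j\eta^i, \qquad 1 \leq j \leq l, \quad 0 \leq i < e_j,
\]
for certain unitary unramified~$\chi_j$. We call the pairs~$(j, i)$ blocks.
By~\eqref{HH}, both sides are continuous under unitary unramified twists of the~$\delta_j$. So we may assume that, for each~$\fo$, the numbers $(\chi_j\eta^i)^{r_\fo}$ attached to the blocks with $\fo_j = \fo$ are distinct.

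The $\mH$-module $M = \Hom_J(\xi, \Pi)$ is induced from a character of the parabolic subalgebra defined by the blocks.
On each block the generators~$T$ act by~$-1$, and the generators~$Z$ act by a geometric progression of ratio~$u_\fo^{\pm 1}$ centred at $(\chi_j\eta^i)^{\pm r_\fo}$.
The operator~$A$ commutes with~$\mH_K$. It intertwines~$M$ with its twist by the automorphism~$\alpha$ of~$\mH$ that fixes~$\mH_K$ and multiplies each~$Z_a$ by~$\eta^{\pm r_a}$.
By Proposition~\ref{support}, the operator $A^0 = \eta^{-v(\tau)}A$ is the identity on the line in~$M$ where all the generators~$T$ act by~$-1$.

Now replace~$q$ by a real parameter $Q \geq 1$, keeping the centres fixed. This gives a continuous family of induced modules~$M_Q$.
For each~$\fo$, eigenvalues from distinct blocks have distinct arguments, so the intertwining elements $T + \beta$ that move one block past another are invertible.
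Hence~$M_Q$ is simple, and its isomorphism class is independent of the order of the blocks. In particular it is stable under~$\alpha$.
So there is a unique intertwiner~$A^0_Q$ normalized as above, and it depends continuously on~$Q$.
It has order dividing~$d$, so its trace on the multiplicity space of each simple $\mH_K$-module is independent of~$Q$.
Therefore
\[
\tr(\Pi(f_{R(X)})A) = \eta^{v(\tau)} \tr(w_X A^0_1 \mid M_1).
\]

The $W_\tau$-module~$M_1$ is the permutation module on ordered set partitions with a part~$B_{j, i}$ of size~$k_j$ for each block, and~$A^0_1$ shifts the index $i \in \bZ/e_j$.
A fixed point of~$w_XA_1^0$ consists of the following data.
First, the cycles of~$w_X$ are distributed among the indices~$j$. This amounts to a $\varphi$-stable decomposition $X = \bigsqcup X_j$ such that~$\tau_{X_j}$ is $e_jk_j$ times the orbit~$\fo_j$.
Second, each cycle assigned to~$j$ is labelled cyclically by~$\bZ/e_j$.
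There are~$e_j$ labellings if~$e_j$ divides the length of the cycle, which happens exactly when~$d$ divides the length of the corresponding orbit in~$X$. Otherwise there are none.

This is also the number of equivariant maps from that orbit to~$\bZ/d$ whose zero fibre lies above~$\fo'_j$.
So the number of fixed points equals the number of pairs consisting of $y \in \mathcal{Y}(X)$ and a decomposition of~$X_y$ as in Lemma~\ref{propertiesR}(1).
It is therefore $\sum_y m(R(X_y), \pi)$, and we conclude by Lemma~\ref{sign}.
\end{proof}

\begin{cor}\label{descent}
Let $s \in k_d^\times$ have degree~$d$ over~$k$, and view it as a central element of~$H$. Then $\Theta_{R(X)}(s) = \Theta_{R_H(X)}(s)$.
\end{cor}
\begin{proof}
Put $f = f_{R(X)}$. Let $\Omega \subset H$ be the open and closed invariant set of products of~$s$ with a topologically unipotent element.
The transfer factor has a constant value~$\Delta_0$ on~$\Omega$, since all the valuations on which it depends are zero.

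Suppose that $\gamma \in \Omega$ and $g^{-1}\gamma g \in K$.
Since~$s$ is a limit of powers of~$\gamma$, we have $g^{-1}sg \in K$, and so $g \in HK$ as in Lemma~\ref{independence}.
As $\eta \circ \det$ is trivial on~$HK$, the integral in~\eqref{matching} is $O_\gamma(f|_H)$.
So the regular orbital integrals of $(f^H - \Delta_0 f|_H)1_\Omega$ vanish, and hence so do its traces.
By the Plancherel formula, the value of a function at a central element is determined by its tempered traces. Thus $f^H(s) = \Delta_0 f(s)$.
For the same reason, \eqref{HH} and Proposition~\ref{twistedtrace} give $cf^H(s) = f_{R_H(X)}(s)$.
Hence $f_{R_H(X)}(s) = c\Delta_0 f_{R(X)}(s)$.

Finally, $\tr(\Pi(1_K)A)$ is~$1$ if~$\pi$ is unramified and~$0$ otherwise, because the spherical Whittaker function does not vanish at the identity.
So the same argument applies to the trivial representations of~$K$ and $H \cap K$, and shows that $c\Delta_0 = 1$.
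It remains to replace~$s$ by~$s^{-1}$.
\end{proof}

\subsection{The character formula.}
We can now prove the main result.

\begin{thm}\label{formula}
Let~$X$ be a toral datum of dimension~$n$, and let $s \in K$ be $p$-regular. Then
\begin{equation}\label{mainformula}
\Theta_{R(X)}(s) = \frac{|Z(s)|_{p'}}{|T_X|} \sum_{t \in T_X,\, t \sim s} \epsilon_X(t)\, \theta_X(t)\, q^{b_X(t)}.
\end{equation}
\end{thm}
\begin{proof}
After conjugation in~$K$, we may assume that $s = (s_1, \ldots, s_l)$ is block diagonal, and that the minimal polynomials of the~$s_i$ are irreducible and distinct modulo~$\varpi$.
Let~$N'$ be the unipotent radical of the corresponding standard parabolic subgroup.
Since $\mathrm{Ad}(s) - 1$ is invertible on its integral Lie algebra, every element of $s(K \cap N')$ is $K$-conjugate to~$s$.
So~$s$ has the same trace on~$R(X)$ as on its $(K \cap N')$-coinvariants.

By Frobenius reciprocity and Lemma~\ref{propertiesR}(1), these coinvariants are equivalent under~$\approx$ to the sum of the $R(X_1) \otimes \cdots \otimes R(X_l)$. Here the sum is over the $\varphi$-stable decompositions $X = \bigsqcup X_i$ whose dimensions are the sizes of the blocks.
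By Lemma~\ref{independence},
\[
\Theta_{R(X)}(s) = \sum_{X = \bigsqcup X_i} \prod_i \Theta_{R(X_i)}(s_i).
\]
The right-hand side of~\eqref{mainformula} satisfies the same identity. Indeed, an element $t \sim s$ decomposes~$X$ according to the minimal polynomial of~$t_x$, and every factor is multiplicative for this decomposition.

So we may assume that $l = 1$, and identify~$s$ with an element of~$k_d^\times$ as in Corollary~\ref{descent}.
Then $Z(s) = \GL_m(k_d)$. The elements $t \sim s$ correspond to the $y \in \mathcal{Y}(X)$, by $t_x = s^{q^{y(x)}}$.
Under this correspondence we have
\[
T_{X_y} \cong T_X, \qquad \theta_{X_y}(s) = \theta_X(t), \qquad d \cdot b_{X_y}(s) = b_X(t), \qquad \epsilon_d(X) = \epsilon_X(t).
\]
The theorem follows from Corollary~\ref{descent} and Lemma~\ref{propertiesR}(2), applied over~$F_d$.
\end{proof}

\begin{rk}\label{allsigma}
The Kostka matrix~\eqref{Kostka} is unitriangular. So every finitely supported integer-valued function on shapes is the multiplicity function of an integral combination of Schneider--Zink types.
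By Lemma~\ref{independence}, the theorem therefore computes the reduction of an arbitrary representation of~$K$ from its multiplicities in standard representations.
\end{rk}

\subsection{Serre weights and lifts.}
A Serre weight is an irreducible $\overline{\bF}_p$-representation of $\Gamma = \GL_n(k)$.
Let~$\delta(\tau)$ be the minimum of $\Sw(\tau_1 \otimes \tau_2^\vee)$ over all decompositions $\tau = \tau_1 \oplus \tau_2$ into nonzero representations of~$I_F$. If~$\tau$ is irreducible, we put $\delta(\tau) = \infty$.

\begin{rk}
If $\Sw(\tau \otimes \tau^\vee) \geq n^4$ then $\delta(\tau) \geq n^2$.
Indeed, in this case $\varsigma(\rho, \rho') = \Sw(\rho, \rho')/(\dim\rho\dim\rho')$ is at least~$n^2$ for some constituents $\rho, \rho'$ of~$\tau$.
We have the ultrametric inequality $\varsigma(\rho, \rho') \leq \max(\varsigma(\rho, \rho''), \varsigma(\rho'', \rho'))$, by~\cite{Heiermann} or~\cite[Section~3]{BHramification} applied over an unramified extension.
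So for any decomposition of~$\tau$, such a pair can be found with $\rho \subset \tau_1$ and $\rho' \subset \tau_2$.
\end{rk}

\begin{pp}\label{allweights}
If $\delta(\tau) \geq n^2$, then the reduction of $\sigma = \sigma_\mu(\tau)$ contains every Serre weight with the same central character.
\end{pp}
\begin{proof}
Let~$\Phi_V$ be the character of the projective cover of such a weight~$V$.
The multiplicity of~$V$ is $|\Gamma|^{-1}\sum_s \Theta_\sigma(s)\Phi_V(s^{-1})$, the sum being over the semisimple elements of~$\Gamma$, lifted to $p$-regular elements of~$K$.
Each central element contributes $\Theta_\sigma(1)\Phi_V(1)$ to the sum.
So it suffices to prove that the sum of the~$|\Theta_\sigma(s)|$ over noncentral~$s$ is less than~$\Theta_\sigma(1)$.

If $t \sim s$ and~$s$ is not central, then~$t$ is not constant, and so $b_X(t) \leq b(\tau) - \delta(\tau)$.
The class of~$s$ has $|\Gamma|/|Z(s)|$ elements. Hence Theorem~\ref{formula} bounds the sum of the $|\Theta_{R(X)}(s)|$ over noncentral~$s$ by $|\Gamma|q^{b(\tau) - n^2}$.
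The average of~$|\mu(w)|$ over~$W_\tau$ is at most~$1$, so by~\eqref{inversion} the same bound holds for~$\sigma$.
On the other hand $|C_\tau|_{p'} < q^{n(n+1)/2}$, and Proposition~\ref{dimension} gives $\Theta_\sigma(1) > |\Gamma|q^{b(\tau) - n^2}$.
\end{proof}

A Hodge type~$\lambda$ is a collection of regular labelled Hodge--Tate weights. We write~$V_\lambda$ for the corresponding algebraic representation of $\mathrm{Res}_{F/\bQ_p}\GL_n$, and $\det \lambda$ for the Hodge type of the determinant.

\begin{thm}\label{lifts}
Assume that $p \nmid 2n$ and $\delta(\tau) \geq n^2$.
A continuous representation $\overline{r} : \mathrm{Gal}(\overline{F}/F) \to \GL_n(\overline{\bF}_p)$ has a potentially crystalline lift of type $(\lambda, \tau)$ if and only if $\det \overline{r}$ has a potentially crystalline lift of type $(\det\lambda, \det\tau)$.
\end{thm}
\begin{proof}
The condition is clearly necessary.
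By class field theory, it says that the central character of $\scr(\tau) \otimes V_\lambda$ reduces to a certain character~$\overline{\omega}$ of~$k^\times$, which depends only on~$\det \overline{r}$.

Since $p \nmid 2n$, patching provides a nonzero exact functor~$M_\infty$ on continuous representations of~$K$ on finitely generated modules over a ring of $p$-adic integers, with the following property: if~$M_\infty$ is nonzero on a lattice in $\scr(\tau') \otimes V_{\lambda'}$, then~$\overline{r}$ has a potentially crystalline lift of type $(\lambda', \tau')$.
See~\cite[Section~4]{CEGGPS} and~\cite[Section~8.1]{EGstacks}.

Choose a Serre weight~$V$ with $M_\infty(V) \ne 0$.
It occurs in the reduction of some~$V_{\lambda'}$, so~$\overline{r}$ has a crystalline lift of Hodge type~$\lambda'$. Therefore~$V$ has central character~$\overline{\omega}$.
The tensor product of the projective cover of~$V$ with~$\overline{V}_\lambda^\vee$ is a nonzero projective module with the same central character as the reduction of~$\scr(\tau)$.
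By Proposition~\ref{allweights}, it has a nonzero map to this reduction.
So~$V$ occurs in the reduction of $\scr(\tau) \otimes V_\lambda$, and we conclude by exactness of~$M_\infty$.
\end{proof}

\section{Inner forms.}\label{innerforms}
Let~$\bG^*$ be an unramified connected reductive group over~$F$ with simply connected derived subgroup, and let~$\sG$ be the special fibre of a reductive model.
Let~$\bG$ be an inner form of~$\bG^*$, and let $P \subset \bG(F)$ be a parahoric subgroup with reductive quotient~$\sP$.

We embed~$\sP$ in~$\sG$ as follows.
Choose an unramified maximal torus of~$\bG$ whose apartment over the maximal unramified extension contains the facet of~$P$. It reduces to a maximal torus~$\mathsf{T}$ of~$\sP$.
The inner twist identifies the root data of~$\bG$ and~$\sG$, with Frobenius actions that differ by an element of the Weyl group. So~$\mathsf{T}$ embeds over~$k$ as a maximal torus of~$\sG$.
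The roots of~$\sP$ form a closed Frobenius-stable subsystem. By the isomorphism theorem and Lang's theorem, the embedding extends to $\sP \to \sG$ over~$k$.

For a Brauer character~$V$ of~$\sP(k)$ we put
\[
\JL(V) = \Ind_{\sP(k)}^{\sG(k)}(V \otimes \St_\sP)\,/\,\St_\sG,
\]
where~$\St$ denotes the Steinberg character.
The numerator is a projective character, so~$\JL(V)$ is a virtual Brauer character by~\cite{Lusztig}.
For the hyperspecial subgroup defined by the reductive model, $\JL$ is the identity.
We write~$\epsilon_{\mathsf{H}}$ for $-1$ to the power of the $k$-rank of a reductive group~$\mathsf{H}$.
The $F$-rank of~$\bG$ is the $k$-rank of~$\sP$, so the Kottwitz sign of~$\bG$ is $e(\bG) = \epsilon_\sG\epsilon_\sP$.

\begin{thm}\label{transfer}
Let~$\sigma_i$ and~$\sigma_j^*$ be finitely many virtual representations of parahoric subgroups of~$\bG(F)$ and~$\bG^*(F)$, respectively.
Assume that $e(\bG)\sum_i f_{\sigma_i}$ and $\sum_j f_{\sigma_j^*}$ have matching regular semisimple stable orbital integrals.
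Then $\sum_i \JL(\overline{\sigma}_i) = \sum_j \JL(\overline{\sigma}_j^*)$.
\end{thm}
\begin{proof}
Let $s \in \sG(k)$ be semisimple, and lift it to a $p$-regular element of~$\bG^*(F)$.
Its centralizers~$\sG_s$ and~$\bG^*_s$ are connected, and~$\bG^*_s$ is unramified.
By~\cite[Proposition~2]{Kottwitz}, matching functions give the same value to
\[
SO_s(f) = \sum_{s'} e(\bG_{s'})\, O_{s'}(f).
\]
Here~$s'$ runs over the rational classes in the stable class of~$s$, and the measures on the centralizers are transported by the inner twists.
So it suffices to prove that, for a representation~$\sigma$ of~$P$ and $f = \vol(P)^{-1}\Theta_\sigma$, we have
\begin{equation}\label{stable}
e(\bG)\, SO_s(f) = c_s \JL(\overline{\sigma})(s)
\end{equation}
with $c_s \ne 0$ independent of~$\bG$, $P$ and~$\sigma$.

Reduction identifies the $p$-regular classes in~$P$ with the semisimple classes in~$\sP(k)$.
An element~$s'$ is stably conjugate to~$s$ if and only if its reduction~$t$ is conjugate to~$s$ in~$\sG(k)$, as one sees by conjugating both into~$\mathsf{T}$ over~$\overline{k}$.
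Unfolding the orbital integrals, we get
\[
SO_s(f) = \sum_t e(\bG_{s'})\, \frac{\Theta_\sigma(s')}{\vol(P \cap \bG_{s'}(F))},
\]
where~$t$ runs over the classes of~$\sP(k)$ contained in the class of~$s$.

The group $P \cap \bG_{s'}(F)$ contains a parahoric subgroup with reductive quotient~$\sP_t^\circ$. Its index is $[\sP_t(k) : \sP_t^\circ(k)]$, which is prime to~$p$.
In particular $e(\bG_{s'}) = \epsilon_{\sG_s}\epsilon_{\sP_t^\circ}$.
We use the measure given by a generator of the invariant top forms on the reductive model of~$\bG^*_s$.
Let~$\nu$ and~$\nu_t$ be the numbers of positive roots of~$\sG_s$ and~$\sP_t^\circ$, and let~$\ell$ be their common rank.
The Lie algebra of the parahoric has volume~$q^{\nu_t - \nu}$, so that
\[
\vol(P \cap \bG_{s'}(F)) = |\sP_t(k)|\, q^{-\ell - 2\nu_t}\, q^{\nu_t - \nu} = |\sP_t(k)|_{p'}\, q^{-\ell - \nu}.
\]
On the other hand $\St_\sP(t) = \epsilon_\sP\epsilon_{\sP_t^\circ}|\sP_t(k)|_p$, and similarly for~$\sG$. Hence
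\[
\JL(\overline{\sigma})(s) = |\sG_s(k)|_{p'} \sum_t \epsilon_\sG\epsilon_\sP\,\epsilon_{\sG_s}\epsilon_{\sP_t^\circ}\, \frac{\Theta_\sigma(s')}{|\sP_t(k)|_{p'}}.
\]
This proves~\eqref{stable} with $c_s = q^{\ell + \nu}/|\sG_s(k)|_{p'}$.
\end{proof}

\subsection{The case of~$\GL_m(D)$.}
Let~$D$ be a central division algebra of dimension~$d^2$, with $md = n$, and take $P = \GL_m(\mO_D)$.
Then~$\sP$ is a twisted Levi subgroup of~$\GL_n$, with $\sP(k) = \GL_m(k_d)$. By~\cite[Corollary~12.18]{DM}, the map~$\JL$ is $(-1)^{n-m}$ times Lusztig induction.

Let $\pi = \delta_1 \times \cdots \times \delta_l$ be a standard representation of~$G$. If each~$\delta_j$ is a representation of a general linear group of rank divisible by~$d$, let~$\pi_D$ be the product of their Jacquet--Langlands transfers. Otherwise, put $\pi_D = 0$.
For a virtual representation~$\sigma$ of~$P$, the multiplicity $m(\sigma, \pi_D)$ is a finitely supported function of the shape of~$\pi$.
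By Remark~\ref{allsigma} there is a virtual representation~$\sigma^*$ of~$K$, unique up to~$\approx$, such that $m(\sigma^*, \pi) = m(\sigma, \pi_D)$ for all standard~$\pi$.
Note also that~$V_\lambda$ is naturally a representation of~$\GL_m(D)$ over~$\overline{\bQ}_p$.

\begin{thm}\label{GLmD}
For every virtual representation~$\sigma$ of~$\GL_m(\mO_D)$ and every~$\lambda$, we have
\[
\overline{\sigma^* \otimes V_\lambda} = \JL(\overline{\sigma \otimes V_\lambda}).
\]
\end{thm}
\begin{proof}
By~\cite{DKV} there is a function~$f^*$ on~$G$ matching $(-1)^{n-m}f_\sigma$. The Jacquet--Langlands character identity and parabolic descent give $\tr \pi(f^*) = m(\sigma, \pi_D)$ for all standard~$\pi$.
By~\cite[Theorem~0]{Kazhdan}, the functions~$f^*$ and~$f_{\sigma^*}$ have the same orbital integrals.
So Theorem~\ref{transfer} gives $\overline{\sigma}^* = \JL(\overline{\sigma})$.
The Brauer character of~$V_\lambda$ on~$\GL_m(k_d)$ is the restriction of its Brauer character on~$\GL_n(k)$, so multiplication by it commutes with~$\JL$.
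\end{proof}

Together with Theorem~\ref{formula}, this computes~$\JL(\overline{\sigma})$ from the multiplicities of~$\sigma$.

Finally, fix~$\overline{r}$. Each irreducible component~$C$ of a potentially semistable lifting ring of Hodge type~$\lambda$ has an inertial type and a generic monodromy operator. These determine the shape of a standard representation~$\pi_C$.
Write~$[\overline{C}]$ for the cycle of the special fibre of~$C$.
The geometric Breuil--M\'ezard conjecture, in the form that keeps track of monodromy (see~\cite{EGBM, DBM}), asserts the existence of a homomorphism~$\mathcal{Z}$ from virtual Brauer characters of~$\GL_n(k)$ to cycles, such that
\[
\mathcal{Z}(\overline{\sigma \otimes V_\lambda}) = \sum_C m(\sigma, \pi_C)[\overline{C}]
\]
for all~$\lambda$ and all Schneider--Zink types~$\sigma$.

\begin{cor}\label{BM}
Assume that this conjecture holds for~$\overline{r}$. Then for every~$\lambda$ and every virtual representation~$\sigma$ of~$\GL_m(\mO_D)$ we have
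\[
(\mathcal{Z} \circ \JL)(\overline{\sigma \otimes V_\lambda}) = \sum_C m(\sigma, (\pi_C)_D)[\overline{C}].
\]
\end{cor}
\begin{proof}
Choose~$\sigma^*$ to be a combination of Schneider--Zink types, apply the conjecture to it, and use Theorem~\ref{GLmD}.
\end{proof}

\end{document}
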